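\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\aut}{\operatorname{aut}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tensor}{\otimes}
\newcommand{\gl}{\mathfrak{g}}
\newcommand{\hl}{\mathfrak{h}}
\newcommand{\ul}{\mathfrak{u}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
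\newtheorem{remark}[theorem]{Remark}

\title[Algebraically independent characteristic classes]{Algebraically independent characteristic classes of manifold bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We embed the ring of invariants of Lie potentials in the ring of characteristic classes of smooth $M$-bundles, for a class of closed simply connected manifolds $M$ of odd dimension. It follows that a single closed manifold, for example $\#^5 S^3\times S^4$, can have infinitely many algebraically independent characteristic classes, all of them fiber homotopy invariant.
\end{abstract}

\maketitle

\section{Introduction}
Let $M$ be a closed simply connected smooth manifold and let $\aut(M)$ be its monoid of homotopy automorphisms. The rational cohomology rings of $B\Diff(M)$ and $B\aut(M)$ are the rings of characteristic classes of smooth bundles and of fibrations with fiber $M$. Differential graded Lie models for $B\aut(M)$ and its relatives \cite{Tanre,Berglund,BZ} have led to calculations in a stable range of degrees \cite{BM,Stoll}. Much less is known about the rings attached to one fixed manifold. In this paper we show that they can have infinite Krull dimension, and we identify a moduli problem that is responsible for this.

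Throughout, $k$ is odd, $l$ is even, and $k<l<2k$. We say that $M$ has \emph{type $(k,l)$ and genus $g$} if it is closed, smooth and simply connected of dimension $k+l$, and has the rational homology groups of $\#^g S^k\times S^l$. This includes all simply connected $7$-manifolds with $b_2=0$, and all $(k-1)$-connected $(2k+1)$-manifolds for odd $k\geq 3$.

\begin{theorem} \label{thm:krull}
Let $M$ have type $(k,l)$ and genus $g$, where $g=5$ or $g\geq 7$. There is an infinite sequence of classes in $H^*(B\aut(M);\QQ)$ whose images in $H^*(B\Diff(M);\QQ)$ are algebraically independent. Both rings have infinite Krull dimension.
\end{theorem}

The familiar sources of characteristic classes give no indication of this. In odd dimensions the Miller--Morita--Mumford classes have odd degree, so they are nilpotent \cite{RW}. Classes of positive degree pulled back from arithmetic groups are nilpotent as well. An effective action of a compact Lie group detects at most as many algebraically independent classes as its rank.

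Our classes come from non-commutative singularity theory. A \emph{Lie potential} in $g$ variables is a formal series $\Phi=\Phi_3+\Phi_4+\cdots$, where $\Phi_n$ is a linear combination of cyclic Lie words of length $n$ (see \S\ref{sec:potentials}). Automorphisms of the completed free Lie algebra act on potentials by substitution. Let $I_g$ be the ring of polynomials in the coefficients of $\Phi$ that are invariant under $\Phi\mapsto-\Phi$ and under all automorphisms whose linear part has determinant $\pm1$. We grade it by giving the coefficients of $\Phi_n$ the positive even degree
$$e_n=(n-1)(k-1)-l+2.$$

\begin{theorem} \label{thm:main}
For every manifold $M$ of type $(k,l)$ and genus $g\geq 1$ there is a homomorphism of graded rings $I_g\to H^*(B\aut(M);\QQ)$ such that the composite
$$I_g\to H^*(B\aut(M);\QQ)\to H^*(B\Diff(M);\QQ)$$
is injective. In fact, every non-zero element of $I_g$ is non-zero on some smooth $M$-bundle over a product of even-dimensional spheres.
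\end{theorem}

A generic commutative power series is determined, up to a change of coordinates, by finitely many of its coefficients. Lie potentials, on the other hand, have exponentially many moduli.

\begin{theorem} \label{thm:count}
Let $g=5$ or $g\geq 7$, and define $\lambda>1$ by $\lambda+\lambda^{-1}=g-1$. The elements of $I_g$ that depend only on $\Phi_3,\ldots,\Phi_n$ form a ring of transcendence degree at least
$$\big(1-\lambda^{-2}+o(1)\big)\frac{\lambda^n}{n^2},\qquad n\to\infty.$$
\end{theorem}

The conclusion of Theorem \ref{thm:krull} also holds for homeomorphisms, for block diffeomorphisms, and for the automorphism monoids of fiber bundles over $M$ studied in \cite{Berglund}, see \S\ref{sec:applications}. We do not determine the whole cohomology ring, and we do not bound the degrees of the independent classes.

\begin{remark}
The closest earlier work is that of Berglund and Zeman \cite{BZ}, which reduces the calculation of $H^*(B\aut(X);\QQ)$ modulo nilpotents to invariants in Chevalley--Eilenberg cohomology. We rely on their theorem. For $\#^g S^k\times S^l$ with a disk removed, Stoll \cite{Stoll} has expressed the stable cohomology of the homotopy automorphisms through graph homology, and Ebert and Reinhold \cite{ER} have treated diffeomorphisms in a range when $l=k+1$. For classes outside the stable range see \cite{Tshishiku,MF}.

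Infinite algebraically independent families are known for non-closed fibers. Galatius and Randal-Williams \cite{GRW} found one for topological Euclidean bundles. For smooth bundles of odd-dimensional disks with trivialized boundary, the classifying space is an $H$-space, and one obtains such a family from Watanabe's work \cite{Watanabe}. In these cases the fiber is contractible and the classes are not fiber homotopy invariant.
\end{remark}

\section{Moduli of Lie potentials}
This section is purely algebraic and contains the proof of Theorem \ref{thm:count}. We use Kontsevich's formal symplectic geometry \cite{Kontsevich,CV} and the Lie version of Ginzburg's dg algebra of a potential \cite{Ginzburg}. For changes of coordinates in the associative setting, see \cite{HZ}.

\subsection{Potentials and derivations} \label{sec:potentials}
Let $V$ be the rational vector space with basis $x_1,\ldots,x_g$, and let $F=\bigoplus_{m\geq1} F_m$ be the free Lie algebra on $V$, graded by length. Let $P_n$ be the length $n$ part of the vector space generated by symmetric bilinear symbols $\langle u,v\rangle$, for $u,v\in F$, subject to
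$$\langle [u,v],w\rangle=\langle u,[v,w]\rangle.$$
Thus $P_n$ is spanned by vertex-oriented trivalent trees with $n$ leaves labeled by the $x_i$, and $P_3=\Lambda^3V$. Put
$$P=\bigoplus_{n\geq 3}P_n,\qquad P_{\leq n}=P_3\oplus\cdots\oplus P_n.$$
We regard $P_{\leq n}$ as a quotient of $P$, and we write $\QQ[P]$ for the union of the rings of polynomial functions on the $P_{\leq n}$.

The \emph{cyclic derivative} $\partial_i\Phi\in F_{n-1}$ of a tree $\Phi$ is the sum, over the leaves labeled $x_i$, of the Lie word obtained by taking that leaf as the root. We need the standard fact \cite{Kontsevich,Levine} that $\Phi\mapsto(\partial_1\Phi,\ldots,\partial_g\Phi)$ is an isomorphism
\begin{equation} \label{eq:cyclic}
P_n\cong\Big\{(r_1,\ldots,r_g)\in F_{n-1}^g \;\Big|\; \sum_i[x_i,r_i]=0\Big\}.
\end{equation}
Written as $\Phi\mapsto\sum_i x_i\tensor\partial_i\Phi$, it is natural for linear maps of $V$.

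Let $\ul$ be the Lie algebra of derivations $\delta$ of $F$ with $\delta(V)\subseteq F_{\geq2}$. It acts on $P$. Write $\delta x_j=\sum_i x_ib_{ij}$ in the tensor algebra $T(V)$, and let $T(V)$ act on $F$ by the adjoint action. The trees in $\delta\Phi$ are obtained by grafting $\delta x_j$ onto a leaf of $\Phi$ labeled $x_j$. A root lies either outside or inside the grafted part, which gives the chain rule
\begin{equation} \label{eq:chain}
\partial_i(\delta\Phi)=\delta(\partial_i\Phi)+\sum_j b_{ij}\cdot\partial_j\Phi.
\end{equation}

Now adjoin generators $\xi_1,\ldots,\xi_g$. Let $\LL(x,\xi)$ be the free graded Lie algebra with $|x_i|=k-1$ and $|\xi_i|=l-1$, and put
$$\omega=\sum_i[x_i,\xi_i].$$
The $x_i$ are even, so they generate a copy of $F$. The \emph{height} of a Lie word is the number of letters $\xi_i$ in it, and a derivation has height $j$ if it raises height by $j$. We indicate height by a superscript in parentheses. Note that $\LL(x,\xi)^{(1)}$ is the free $T(V)$-module on the $\xi_i$. In particular,
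\begin{equation} \label{eq:free}
\sum_i[x_i,\eta_i]=0,\quad \eta_i\in\LL(x,\xi)^{(1)}\quad\Longrightarrow\quad \eta_1=\cdots=\eta_g=0.
\end{equation}

\begin{lemma} \label{lemma:h}
Let $\hl$ be the graded Lie algebra of derivations of $\LL(x,\xi)$ of positive degree that annihilate $\omega$. Then $\hl$ is concentrated in heights $\geq-1$, and there are isomorphisms
$$\hl^{(-1)}\cong P,\qquad \hl^{(0)}\cong\ul,$$
under which the bracket corresponds to the action of $\ul$ on $P$. The summand $P_n$ lies in degree $e_n-1$.
\end{lemma}

\begin{proof}
The generators have height at most one, which gives the first claim. By \eqref{eq:cyclic}, the derivations of height $-1$ that annihilate $\omega$ are those of the form
$$\theta_\Phi(x_i)=0,\qquad \theta_\Phi(\xi_i)=\partial_i\Phi.$$
If $\Phi$ has length $n$, then $\theta_\Phi$ has degree $e_n-1$. Since $k<l<2k$, this is positive exactly when $n\geq3$.

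An element of $\hl^{(0)}$ restricts to an element of $\ul$, and is determined by this restriction because of \eqref{eq:free}. Conversely, $\delta\in\ul$ extends to $\widetilde\delta\in\hl^{(0)}$ by $\widetilde\delta(\xi_i)=-\sum_jb_{ij}\cdot\xi_j$. Equation \eqref{eq:chain} then says that $[\widetilde\delta,\theta_\Phi]=\theta_{\delta\Phi}$.
\end{proof}

\subsection{A Koszul potential}
Adjoin one more even generator $\rho$, of height $2$. For $\Phi\in P$, let $K(\Phi)$ be the Lie algebra $\LL(x,\xi,\rho)$, graded by height, with differential
$$dx_i=0,\qquad d\xi_i=\partial_i\Phi,\qquad d\rho=\omega.$$
We have $d^2=0$ by \eqref{eq:cyclic}. The homology in height zero is the \emph{Jacobi algebra} $J(\Phi)=F/(\partial_1\Phi,\ldots,\partial_g\Phi)$.

\begin{lemma} \label{lemma:koszul}
If $g=5$ or $g\geq7$, then there is a potential $\Psi\in P_3$ such that $K(\Psi)$ has no homology in positive heights, the center of $J(\Psi)$ has dimension at most $3$, and the dimensions $j_m=\dim J(\Psi)_m$ satisfy
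\begin{equation} \label{eq:hilbert}
\prod_{m\geq1}(1-t^m)^{j_m}=1-gt+gt^2-t^3.
\end{equation}
\end{lemma}

\begin{proof}
Write $g=2h+1$ or $g=2h+4$ with $h\geq2$. In the first case, name the generators $z,p_1,q_1,\ldots,p_h,q_h$ and put $\Psi=\sum_i z\wedge p_i\wedge q_i$. In the second case, name the three additional generators $y_1,y_2,y_3$ and put
$$\Psi=\sum_i z\wedge p_i\wedge q_i+y_1\wedge y_2\wedge p_2+y_1\wedge y_3\wedge q_2.$$
The enveloping algebra of $J(\Psi)$ is $A=T(V)/(R)$, where $R\subseteq V^{\tensor2}$ is spanned by the $r_i=\partial_i\Psi$. Order words of a given length lexicographically, with
$$z>y_1>y_2>y_3>p_1>q_1>\cdots>p_h>q_h.$$
The derivatives with respect to $z,p_i,q_i$ have leading words $p_1q_1$, $zq_i$, $zp_i$. Those with respect to $y_1,y_2,y_3$, if present, have leading words $y_2p_2$, $y_1p_2$, $y_1q_2$. These $g$ words are distinct, and their only overlap is $zp_1q_1$.

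Hence $A_3$ is spanned by the $g^3-2g^2+1$ words of length three that contain no leading word. On the other hand,
$$\dim A_3=g^3-2g^2+\dim(V\tensor R\cap R\tensor V),$$
and the intersection contains the non-zero element $\sum_i x_ir_i=\sum_i r_ix_i$. So this element spans the intersection, and the spanning words are a basis for $A_3$. By the diamond lemma the $r_i$ are a quadratic Gr\"obner basis, and $A$ is Koszul \cite[Chapter 4]{LV}. No word of length four has all three of its subwords of length two among the leading words, so the Koszul dual coalgebra is
$$\QQ\oplus V\oplus R\oplus(V\tensor R\cap R\tensor V).$$
Its cobar construction is the enveloping algebra of $K(\Psi)$, and it resolves $A$. Since homology commutes with enveloping algebras \cite[Theorem 21.7]{FHT}, this proves the first claim.

It also follows that $A$ has Hilbert series $(1-gt+gt^2-t^3)^{-1}$, which gives \eqref{eq:hilbert} by the Poincar\'e--Birkhoff--Witt theorem. Finally, $J(\Psi)$ has cohomological dimension $3$, so it has no abelian subalgebra of dimension $4$.
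\end{proof}

\subsection{The codimension of a generic orbit}
In this subsection we assume that $g=5$ or $g\geq7$, we fix $n\geq4$, and we extend scalars to $\CC$.

\begin{proposition} \label{prop:codim}
For all $\Phi$ in a non-empty Zariski open subset of $P_{\leq n}$, the subspace $\ul\Phi\subseteq P_{\leq n}$ has codimension at least
$$c_n=(g-1)j_{n-1}-j_n-j_{n-2}.$$
\end{proposition}

\begin{proof}
Write $r_i=\partial_i\Phi$ and let $(r)\subseteq F$ be the ideal generated by these elements. Let $J=F/((r)+F_{>n})$, let $J^m$ be the image of $F_{\geq m}$ in $J$, and put $D_m=j_1+\cdots+j_m$.

Give $x_i,\xi_i,\rho$ the weights $1,2,3$. The differential of $K(\Phi)$ does not lower weight. For $m\leq n$, the quotient of $K(\Phi)$ by the words of weight greater than $m$ is a finite dimensional complex whose homology in height zero is $J/J^{m+1}$. Its underlying graded vector space does not depend on $\Phi$. For $\Phi=\Psi$ it is a direct summand of $K(\Psi)$, so it has no other homology. The same then holds on a Zariski neighborhood of $\Psi$. Comparing Euler characteristics, we find that on this neighborhood
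\begin{equation} \label{eq:flat}
\dim J/J^{m+1}=D_m\qquad(m\leq n).
\end{equation}
The case $m=2$ says that the quadratic parts of the $r_i$ are linearly independent.

For $u=(u_1,\ldots,u_g)\in J^g$, let $\delta_u\colon F\to J$ be the derivation along the projection with $\delta_u(x_i)=u_i$. Consider the maps
$$J/J^{n-2}\xrightarrow{\ \alpha\ }(J^2/J^{n-1})^{\oplus g}\xrightarrow{\ \beta\ }(J^2/J^n)^{\oplus g}\xrightarrow{\ \gamma\ }J^3,$$
$$\alpha(a)=([a,x_i])_i,\qquad \beta(u)=(\delta_ur_i)_i,\qquad \gamma(v)=\sum_i[x_i,v_i].$$
The map $\beta$ is well defined because $r_i\in F_{\geq2}$. We have $\beta\alpha(a)=([a,r_i])_i=0$, and applying $\delta_u$ to $\sum_i[x_i,r_i]=0$ gives $\gamma\beta=0$. The map $\gamma$ is surjective. For $\Phi=\Psi$, the kernel of $\alpha$ is a subspace of the center of $J(\Psi)$. By \eqref{eq:flat} the source and target of $\alpha$ form vector bundles as $\Phi$ varies. After shrinking the neighborhood we may therefore assume $\dim\ker\alpha\leq3$. Thus
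\begin{align*}
\dim\ker\gamma&=g(D_{n-1}-D_1)-(D_n-D_2),\\
\rank\beta&\leq g(D_{n-2}-D_1)-(D_{n-3}-3).
\end{align*}
Subtracting, we get $\dim(\ker\gamma/\operatorname{im}\beta)\geq c_n+D_2-3\geq c_n$.

Cyclic differentiation defines a linear map $P_{\leq n}\to\ker\gamma$, and \eqref{eq:chain} shows that it takes $\ul\Phi$ into the image of $\beta$. It remains to see that this map is surjective. Suppose that $v_i\in F_{\geq2}$ satisfy $\sum_i[x_i,v_i]\in(r)+F_{>n}$. The ideal $(r)$ is the sum of the span of the $r_i$ and the subspaces $[x_i,(r)]$. So there are $w_i\in(r)$ and scalars $a_i$ with
$$\sum_i[x_i,v_i-w_i]\equiv\sum_ia_ir_i \pmod{F_{>n}}.$$
The left side has no quadratic part, whence all $a_i$ vanish. By \eqref{eq:cyclic}, the components of $(v_i-w_i)_i$ of lengths $2,\ldots,n-1$ are the cyclic derivatives of an element of $P_{\leq n}$. This element maps to the class of $v$.
\end{proof}

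\begin{proof}[Proof of Theorem \ref{thm:count}]
The automorphisms whose linear part has determinant $1$ act on $P_{\leq n}$ through an algebraic group $\SL(V)\ltimes U$, where $U$ is unipotent and its Lie algebra is a quotient of $\ul$. By Proposition \ref{prop:codim}, a generic orbit has codimension at least $c_n-(g^2-1)$. By Rosenlicht's theorem this codimension is the transcendence degree of the field of rational invariants. The group is connected and has no non-trivial characters, so every rational invariant is a quotient of polynomial invariants \cite[\S\S2.3, 3.2]{PV}. The transcendence degree is not changed by allowing determinant $-1$ and the map $\Phi\mapsto-\Phi$, which enlarges the group by a finite index, or by descending to $\QQ$.

The right side of \eqref{eq:hilbert} is $(1-t)(1-\lambda t)(1-\lambda^{-1}t)$. Taking logarithms gives $\sum_{d\mid m}dj_d=1+\lambda^m+\lambda^{-m}$, so $j_m=\lambda^m/m+O(\lambda^{m/2})$. Since $g-1=\lambda+\lambda^{-1}$, we obtain
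\[c_n=\frac{\lambda^n}{n(n-1)}-\frac{\lambda^{n-2}}{(n-1)(n-2)}+O(\lambda^{n/2}).\qedhere\]
\end{proof}

\section{Rational models}
Let $M$ have type $(k,l)$ and genus $g\geq1$, and fix an orientation. We will see that height induces a second grading on the cohomology of the Lie model for $B\aut(M)$, and that the invariants of potentials form its lowest piece. We then give a criterion for detecting this piece using only homotopy groups.

\subsection{The Lie model}
The minimal Quillen model for $M$ is
$$L=\LL(x,\xi,\rho),\qquad dx_i=d\xi_i=0,\qquad d\rho=\omega,$$
with $|\rho|=k+l-1$. Indeed, decomposable elements have degree at least $2k-2$, which exceeds $l-2$. The decomposables of the odd degree $k+l-2$ are spanned by the $[x_i,\xi_j]$, and the quadratic part of the differential is dual to the cup product. We may let the $x_i$ correspond to any basis for $H_k(M;\QQ)$, and the $\xi_i$ to the dual basis under the intersection pairing.

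The algebra $T(x,\xi)/(\omega)$ has a single quadratic relation, whose leading word does not overlap itself. As in Lemma \ref{lemma:koszul}, it follows that the projection
$$L\to\pi=\LL(x,\xi)/(\omega)$$
is a quasi-isomorphism. Thus $\pi=\pi_*(\Omega M)\tensor\QQ$. The universal cover $B\aut_\circ(M)$ of $B\aut(M)$ has the dg Lie model
$$\gl=\big(\Der L\ltimes_{\ad}sL\big)\langle1\rangle,$$
see \cite[Chapitre VII]{Tanre} or \cite{Berglund}. Here $\langle1\rangle$ means that we keep the elements of degree at least two and the cycles of degree one. We extend the height grading to $\gl$ by letting $s$ raise height by one. The differential then lowers height by one. Extending derivations by $\rho\mapsto0$ makes $\hl$ a dg Lie subalgebra of $\gl$ with zero differential.

\begin{lemma} \label{lemma:homology}
For $m\geq0$ we have $H_m(\Der L)\cong(\Der\pi)_m$. The map $\hl\to H_*(\gl)$ is bijective in heights $\leq-1$ and surjective in height $0$.
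\end{lemma}

\begin{proof}
Since $L$ is cofibrant, $\Der L\to\Der(L,\pi)$ is a quasi-isomorphism. The target is, up to shifts, the two-term complex
$$\Der(\LL(x,\xi),\pi)\to\pi,\qquad\theta\mapsto\theta(\omega),$$
whose second term records the value on $\rho$. The kernel is $\Der\pi$ and the image is $[\pi,\pi]$. The cokernel is represented by derivations taking $\rho$ to some $x_i$ or $\xi_i$, and these have negative degree. This proves the first claim.

The summand $sL$ lies in heights $\geq1$. So $H_*(\gl)$ agrees in negative heights with the positive degree part of $\Der\pi$, and in height zero it is a quotient of it. Since $\pi^{(0)}=F$, the derivations of $\pi$ of negative height are the $\theta_\Phi$.

Let $\theta\in\Der\pi$ have height zero and positive degree. Subtracting an element of $\hl^{(0)}$, we may assume $\theta(x_i)=0$ for all $i$. Lift $\theta(\xi_i)$ to $\eta_i\in\LL(x,\xi)^{(1)}$. Then $\sum_i[x_i,\eta_i]=a\cdot\omega$ for some $a\in T(V)$ of positive degree. Write $a=\sum_ix_ia_i$. By \eqref{eq:free} we have $\eta_i=a_i\cdot\omega$, so $\theta=0$.
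\end{proof}

In particular, projection onto height $-1$ is a surjection
\begin{equation} \label{eq:q}
q\colon\pi_{*+1}(B\aut_\circ(M))\tensor\QQ\cong H_*(\gl)\to P.
\end{equation}

\subsection{Cohomology of height zero}
The Chevalley--Eilenberg cochain algebra $C^*(\gl)$ is free graded commutative on $(s\gl)^\vee$. We give the generators dual to $s\gl^{(j)}$ height $j+1$. The differential then raises height by one, so the cohomology $H_{CE}^*(\gl)$ is graded by height.

\begin{proposition} \label{prop:height zero}
Restriction to $\hl$ induces an isomorphism of graded rings
$$H_{CE}^*(\gl)^{(0)}\cong\QQ[P]^{\ul}.$$
\end{proposition}

\begin{proof}
By Lemma \ref{lemma:h}, $C^*(\hl)$ is concentrated in non-negative heights, its height zero part is $\QQ[P]$, and the cocycles of height zero are the polynomials annihilated by $\ul$. So $H_{CE}^*(\hl)^{(0)}=\QQ[P]^{\ul}$.

Filter $C^*(\gl)\to C^*(\hl)$ by word length. These filtrations are finite in each degree. On the cohomology of the associated graded complexes we get the map of free graded commutative algebras
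$$\Lambda(sH_*(\gl))^\vee\to\Lambda(s\hl)^\vee.$$
By Lemma \ref{lemma:homology}, both algebras vanish in negative heights, and the map is bijective in height zero and injective in height one. So its mapping cone has no cohomology in heights $\leq0$. The same follows for the mapping cone of $C^*(\gl)\to C^*(\hl)$.
\end{proof}

\begin{proposition} \label{prop:detection}
Let $Y$ be a finite product of spaces $\Omega S^{e+1}$ with $e\geq2$ even, and let $f\colon Y\to B\aut_\circ(M)$ be a map such that the image of $q\circ\pi_*(f)$ spans $P_{\leq n}$. Then $f^*$ is injective on the subring of $H_{CE}^*(\gl)^{(0)}$ generated by the classes of degree at most $e_n$.
\end{proposition}

\begin{proof}
Construct a minimal Sullivan model $\MM\to C^*(\gl)$ using generators that are homogeneous for the height grading. Its space of generators is $(sH_*(\gl))^\vee$, which lies in non-negative heights. Hence $\MM^{(0)}$ is the polynomial ring on the generators dual to $sP$, and $H_{CE}^*(\gl)^{(0)}$ is its subring of cocycles. The subring in the statement is contained in the polynomial ring on the generators dual to $sP_{\leq n}$.

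The minimal model for $Y$ is the polynomial ring $H^*(Y;\QQ)$ with zero differential. The linear part of a Sullivan representative $\MM\to H^*(Y;\QQ)$ for $f$ is dual to $\pi_*(f)\tensor\QQ$. By hypothesis, the generators dual to $sP_{\leq n}$ are sent to polynomials with linearly independent linear parts. Such polynomials are algebraically independent.
\end{proof}

\subsection{Descent to the full classifying space}
We use the following result, which is \cite[Theorem 1.2 and Corollaries 1.4, 1.5]{BZ} together with the description of the model in terms of $L$ given in that paper.

\begin{theorem}[Berglund--Zeman] \label{thm:BZ}
Let $X$ be a simply connected finite CW-complex with minimal Quillen model $L$, and let $R$ be a Levi subgroup of the algebraic group $\Aut L$. Let $\gl(X)\subseteq\Der L\ltimes_{\ad}sL$ consist of all elements of positive degree together with the Lie algebra of the unipotent radical of $\Aut L$. There is a normal cover $B\aut_u(X)$ of $B\aut(X)$, with deck transformation group an arithmetic subgroup $\Gamma$ of $R$, that is $\Gamma$-equivariantly rationally equivalent to the realization of $\gl(X)$. The map
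$$H^*(B\aut(X);\QQ)\to H^*(B\aut_u(X);\QQ)^\Gamma\cong H_{CE}^*(\gl(X))^\Gamma$$
is a split surjection of graded rings.
\end{theorem}

\begin{corollary} \label{cor:classes}
There is a homomorphism of graded rings $I_g\to H^*(B\aut(M);\QQ)$ whose restriction to $B\aut_\circ(M)$ is the inclusion
$$I_g\subseteq\QQ[P]^{\ul}\cong H_{CE}^*(\gl)^{(0)}.$$
\end{corollary}

\begin{proof}
For $R$ we take the group of automorphisms of $L$ that are linear on the generators. Such an automorphism is determined by its restriction $A\in\GL(V)$ and the scalar $\epsilon$ by which it multiplies $\rho$, and these can be chosen freely. The unipotent radical consists of the automorphisms that are the identity on indecomposables. For degree reasons its Lie algebra annihilates the $x_i$ and $\xi_i$, so it consists of boundaries by Lemma \ref{lemma:homology}. Therefore $\gl\to\gl(M)$ is an $R$-equivariant quasi-isomorphism.

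The group $R$ preserves heights and the subalgebra $\hl$, and $(A,\epsilon)$ acts on $P$ by $\Phi\mapsto\epsilon^{-1}A\Phi$. Elements of an arithmetic subgroup have $\det A=\pm1$ and $\epsilon=\pm1$. So $I_g$ consists of $\Gamma$-invariant classes, and we apply the splitting in Theorem \ref{thm:BZ}.
\end{proof}

\section{Diffeomorphisms of handlebodies}
Let $H_g$ be the boundary connected sum of $g$ copies of $S^k\times D^l$, and let $\Diff_\partial(H_g)$ be the group of diffeomorphisms that are the identity near the boundary. In this section we realize all potentials by families of such diffeomorphisms. The construction is a version of the graphing of families of configurations, which is a familiar source of families of string links with prescribed Milnor invariants \cite{KKV}; compare also the Brunnian families of \cite{BW}.

\subsection{Variation}
Let $N$ be a simply connected manifold and let $\varphi_s$, for $s\in I^m$ and $m\geq1$, be a family of diffeomorphisms of $N$ with $\varphi_s$ the identity for $s\in\partial I^m$. Let $a\colon D^l\to N$ be a map such that every $\varphi_s$ fixes $a(\partial D^l)$ pointwise. The two maps $I^m\times D^l\to N$ given by $\varphi_s(a(y))$ and $a(y)$ agree on the boundary. We denote their difference element by
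$$\var(\varphi,a)\in\pi_{m+l}(N).$$
It is homotopy invariant, and it is additive in $\varphi$.

The cores $S^k\times0$ of $H_g$ give an identification $\pi_*(\Omega H_g)\tensor\QQ=F$, with $x_i$ corresponding to the $i$th core. Let $\Delta_i=*\times D^l$ be the $i$th cocore, oriented so that $x_i\cdot\Delta_i=1$.

\begin{definition}
For $\varphi\in\pi_m\Diff_\partial(H_g)$ we put
$$r_i(\varphi)=\var(\varphi,\Delta_i)\in F,\qquad r(\varphi)=\sum_ix_i\tensor r_i(\varphi)\in V\tensor F.$$
\end{definition}

If $m=e_n-1$, then $r_i(\varphi)\in F_{n-1}$.

\begin{lemma} \label{lemma:variation}
Let $\iota\colon H_g\to N$ be an orientation preserving embedding into the interior of a simply connected $(k+l)$-manifold, and let $\iota_*\varphi$ be the extension of $\varphi$ by the identity. If $a\colon D^l\to N$ takes the boundary to the complement of $\iota(H_g)$, then
$$\var(\iota_*\varphi,a)=\sum_i(\iota_*x_i\cdot a)\,\iota_*r_i(\varphi)$$
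in $\pi_{m+l}(N)\tensor\QQ$. In particular, if $N=H_{g'}$, then $r(\iota_*\varphi)=(\iota_*\tensor\iota_*)r(\varphi)$.
\end{lemma}

\begin{proof}
The handlebody is a regular neighborhood of its cores joined by arcs. We may assume that $a$ misses the arcs and is transverse to the cores. A sufficiently thin regular neighborhood then meets $a$ in cocores, after a small homotopy. Expanding this neighborhood to $\iota(H_g)$ by an ambient isotopy, we arrange that the preimage of $\iota(H_g)$ is a disjoint union of disks, each mapped diffeomorphically onto a cocore. The variation is the sum of the contributions from these disks. A disk mapping to a cocore of the $i$th handle contributes $\iota_*r_i(\varphi)$ times its intersection sign. The last claim follows by letting $a$ run through the cocores of $H_{g'}$.
\end{proof}

\begin{lemma} \label{lemma:embedding}
Let $M$ have type $(k,l)$ and genus $g$. There is an embedding $\iota\colon H_g\to M$ that induces an isomorphism on $H_k(-;\QQ)$. For $\varphi\in\pi_{e_n-1}\Diff_\partial(H_g)$, the tensor $r(\varphi)$ belongs to $P_n$, and $q(\iota_*\varphi)=\pm r(\varphi)$.
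\end{lemma}

\begin{proof}
By the rational Hurewicz theorem, $H_k(M;\QQ)$ has a basis represented by spheres. The group $\pi_k(BO)$ is finite, so after taking multiples we may assume that the tangent bundle of $M$ is stably trivial on them. Since $l>k$, they can be embedded disjointly and their normal bundles are trivial. Join tubular neighborhoods by $1$-handles to get $\iota$. We use this basis for the $x_i$ in $L$, and we choose a base point outside the handlebody.

The map from based to free automorphisms is modeled by the inclusion of $\Der L$ in $\Der L\ltimes_{\ad}sL$. Under the isomorphism $\pi_m(\aut_*(M))\tensor\QQ\cong H_m(\Der L)$, a family $\psi$ corresponds to a derivation of $\pi$ that sends a class $a\in\pi_l(M)$ to $\var(\psi,a)$, up to a sign depending only on the degrees. This is the naturality, with respect to $a\colon S^l\to M$, of the description of homotopy groups of based mapping spaces by derivations \cite{LS}, \cite[Theorem 3.6]{BM}.

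By Lemma \ref{lemma:variation}, the derivation corresponding to $\iota_*\varphi$ thus sends $\xi_i$ to $\pm r_i(\varphi)\in F=\pi^{(0)}$, with a sign independent of $i$. Its component of height $-1$ is $\theta_\Phi$ for $\Phi=q(\iota_*\varphi)$. Hence $\partial_i\Phi=\pm r_i(\varphi)$.
\end{proof}

Taking $M=\#^gS^k\times S^l$, we see that $r$ takes values in $P$ for every $g$.

\subsection{Realization of potentials}

\begin{proposition} \label{prop:realization}
For all $g\geq1$ and $n\geq3$, the homomorphism
$$r\colon\pi_{e_n-1}\big(\Diff_\partial(H_g)\big)\tensor\QQ\to P_n$$
is surjective.
\end{proposition}

\begin{proof}
Put $m=e_n-1$ and let $T_g$ denote the image. We first observe that the $T_g$ are preserved by all substitutions that send each variable to a variable or to zero. By Lemma \ref{lemma:variation} it is enough to realize such a substitution by an embedding $H_g\to H_{g'}$. If $x_i\mapsto x_j$, embed the $i$th copy of $S^k\times D^l$ as a thin neighborhood of a parallel copy of the $j$th core. If $x_i\mapsto0$, embed it in a small ball. These embeddings can be chosen disjoint and orientation preserving, and they can be joined by $1$-handles.

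Every tree with $n$ labeled leaves arises by substitution from a tree whose leaves are labeled bijectively by $x_1,\ldots,x_n$. So it suffices to show that $T_n$ contains the multilinear potentials. A multilinear potential $\Phi$ satisfies $\Phi=\langle x_n,u\rangle$, where $u=\partial_n\Phi$ is a multilinear Lie element in $x_1,\ldots,x_{n-1}$. The operator
$$\sum_{S\subseteq\{1,\ldots,n\}}(-1)^{|S|}\big(x_i\mapsto0\text{ for }i\in S\big)$$
preserves $T_n$ and projects $P_n$ onto its multilinear part. It is therefore enough to find, for each such $u$, a family $\varphi$ for which $r_n(\varphi)$ becomes a non-zero multiple of $u$ when $x_n$ is set to zero.

Let $B_j$ be the disk $D^{k+1}$ with $j$ small open disks removed. After rounding corners, $H_j=B_j\times D^{l-1}$. The cocore $\Delta_n$ is $c\times D^{l-1}$, where $c$ is an arc from the outer boundary of $B_n$ to the last hole. Filling this hole induces the substitution $x_n\mapsto0$. Replacing $u$ by a multiple, we represent it by a smooth map
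$$u\colon I\times I^{m+l-1}\to\operatorname{int}B_{n-1}$$
that sends a neighborhood of the boundary to the center of the last hole.

We may take this hole so small that a neighborhood of it can be translated along $u$ within the interior of $B_{n-1}$. The parametrized isotopy extension theorem gives diffeomorphisms $\psi_{t,s}\in\Diff_\partial(B_{n-1})$ that extend these translations, and that are the identity when $t=0$ or $s$ is near $\partial I^{m+l-1}$. Each $\psi_{1,s}$ is the identity near the last hole, so it restricts to an element of $\Diff_\partial(B_n)$. Write $s=(s',y)\in I^m\times D^{l-1}$ and define a family in $\Diff_\partial(H_n)$ by
$$\varphi_{s'}(b,y)=\big(\psi_{1,(s',y)}(b),y\big).$$

Prolong $c\colon I\to B_{n-1}$ so that it ends at the center of the last hole. The image of $r_n(\varphi)$ in $\pi_{m+l}(B_{n-1})$ is the difference element of the maps $(\tau,s)\mapsto\psi_{1,s}(c(\tau))$ and $(\tau,s)\mapsto c(\tau)$. These are the faces $t=1$ and $t=0$ of the map
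$$(t,\tau,s)\mapsto\psi_{t,s}(c(\tau)).$$
This map is independent of $t$ when $\tau=0$ or $s\in\partial I^{m+l-1}$, and its face $\tau=1$ is $u$. So the difference element is $\pm u$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The homomorphism is provided by Corollary \ref{cor:classes}. The handlebody $H_g$ is the product of a manifold with an interval, and stacking in the interval direction makes $B\Diff_\partial(H_g)$ a connected $H$-space. By \cite{James}, every based map $S^e\to B\Diff_\partial(H_g)$ therefore extends over $\Omega S^{e+1}$.

Fix $n$. By Proposition \ref{prop:realization} there are finitely many maps from spheres of dimensions $e_3,\ldots,e_n$ to $B\Diff_\partial(H_g)$ whose invariants $r$ span $P_{\leq n}$. Extend them over the loop spaces and multiply the extensions. This gives a finite product $Y_n$ of spaces $\Omega S^{e+1}$, with $e\geq2$ even, and maps
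\begin{equation} \label{eq:Y}
Y_n\to B\Diff_\partial(H_g)\xrightarrow{\ \iota_*\ }B\Diff(M)\to B\aut(M).
\end{equation}
Since $Y_n$ is simply connected, the composite lifts to $B\aut_\circ(M)$. By Lemma \ref{lemma:embedding} the lift satisfies the hypothesis of Proposition \ref{prop:detection}. Hence any given finitely generated subring of $I_g$ injects into $H^*(Y_n;\QQ)$ when $n$ is large enough.

Finally, for even $e$ the multiplication $(S^e)^N\to\Omega S^{e+1}$ is injective on rational cohomology in degrees up to $Ne$. So a class that is non-zero on $Y_n$ is non-zero on a product of even-dimensional spheres.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:krull}]
By Theorem \ref{thm:count}, the graded ring $I_g$ has infinite transcendence degree. It therefore contains an infinite algebraically independent sequence $f_1,f_2,\ldots$ of homogeneous elements, and the first statement follows from Theorem \ref{thm:main}.

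Given $N$, choose $n$ such that $f_1,\ldots,f_N$ remain algebraically independent in the polynomial ring $H^*(Y_n;\QQ)$. Their Jacobian matrix has rank $N$ at some rational point $y$. In the local ring at $y$, the ideals
$$\big(f_1-f_1(y),\ldots,f_i-f_i(y)\big),\qquad 0\leq i\leq N,$$
are prime, and the $i$th one does not contain $f_{i+1}-f_{i+1}(y)$. Their preimages in the cohomology ring of $B\aut(M)$, or of $B\Diff(M)$, form a strictly increasing chain of prime ideals.
\end{proof}

\section{Examples and applications} \label{sec:applications}
The last two proofs apply to any space through which the map $B\Diff_\partial(H_g)\to B\aut(M)$ in \eqref{eq:Y} factors. Thus $I_g$ embeds in the cohomology of the classifying spaces of the homeomorphisms of $M$, of its block diffeomorphisms, of its diffeomorphisms fixing a disk, and of any union of components of these that forms a subgroup.

For a fiber bundle $p\colon E\to M$, let $\aut(p)$ be the monoid of homotopy automorphisms of $M$ together with a covering fiberwise isomorphism, as in \cite{Berglund}.

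\begin{corollary}
Let $M$ have type $(k,l)$ and genus $g$, and let $p$ be a fiber bundle over $M$ whose structure group $G$ is a Lie group. Then $I_g$ embeds in $H^*(B\aut(p);\QQ)$. If $g=5$ or $g\geq7$, this ring has infinite Krull dimension.
\end{corollary}

\begin{proof}
The group $\pi_k(BG)$ is finite because $k\geq3$ is odd. In Lemma \ref{lemma:embedding} we may therefore choose the spheres so that $p$ is trivial over $\iota(H_g)$. A trivialization lifts $\Diff_\partial(H_g)\to\aut(M)$ to $\aut(p)$.
\end{proof}

A graded ring with $N$ algebraically independent homogeneous elements has growth of degree at least $N$. Theorem \ref{thm:krull} thus has the following consequence.

\begin{corollary}
For $M$ as in Theorem \ref{thm:krull}, neither $H^*(B\Diff(M);\QQ)$ nor $H^*(B\aut(M);\QQ)$ is integral over a finitely generated subring, even after dividing by the nilradical. For both spaces, the sum of the Betti numbers in degrees at most $d$ grows faster than every polynomial in $d$.
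\end{corollary}

\begin{remark}
The elements of $I_g$ that depend only on $\Phi_3\in\Lambda^3V$ are classical invariants of trivectors. The square of every homogeneous $\SL(V)$-invariant polynomial on $\Lambda^3V$ belongs to $I_g$. For $g=7$ there is an invariant of degree $7$, whose non-vanishing characterizes the $3$-forms of type $G_2$. It yields a class in
$$H^{28}(B\Diff(M);\QQ),$$
all of whose powers are non-zero, for every closed simply connected $7$-manifold with $b_2=0$ and $b_3=7$. For $g=5$ there are no non-constant invariants of trivectors, so all the classes in Theorem \ref{thm:krull} involve the higher terms of the potential.
\end{remark}

\end{document}
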